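\documentclass[11pt]{article}
\usepackage{cite,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cc}{\mathbf c}
\newcommand{\cM}{\mathcal M}
\newcommand{\ord}{\mathrm{ord}_p}

\begin{document}

\begin{center}
{\Large\bf Non-Singular Einstein-Sasaki Spaces\\[4pt]
with General NUT Parameters in $D\ge 7$}

\vspace{15pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We study the global structure of the explicit Einstein-Sasaki metrics that depend on $\ell\ge2$ separable coordinates and are fibred over a product, possibly empty, of compact Einstein-K\"ahler spaces. They include the cohomogeneity 2 metrics of L\"u, Pope and V\'azquez-Poritz, and the BPS limits of the general Kerr-NUT-AdS metrics. We prove that in every odd dimension $D\ge7$, for every $\ell$ and every base, the parameters for which the metric extends onto a smooth, compact and simply-connected manifold are dense in the whole range where the coordinates run over disjoint intervals and the metric is positive definite. Each family thus contains infinitely many non-singular spaces with all NUT parameters turned on. This establishes and extends a conjecture of L\"u, Pope and V\'azquez-Poritz, who found two examples in $D=7$. We obtain infinitely many homotopy types in each dimension, and give an infinite sequence of seven-dimensional examples in closed form.

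\newpage

\section{Introduction}

A compact Einstein-Sasaki space is the link of a Calabi-Yau cone. In five and seven dimensions such spaces give supersymmetric AdS vacua of type IIB string theory and M-theory. Many are known to exist, for instance by the theorem of Futaki, Ono and Wang in the toric case \cite{fow}, but the metric can seldom be written down. A survey can be found in \cite{sparks}.

The first inhomogeneous examples in closed form were the spaces $Y^{p,q}$ \cite{gmsw1}, whose metric functions depend on one coordinate. They were extended to Einstein-K\"ahler bases of any dimension in \cite{gmsw2,clpv}, and further examples of this kind come from the join construction \cite{btf1,btf2}. The spaces $L^{p,q,r}$ \cite{clpp1,ms} and their higher-dimensional analogues \cite{clpp1,clpp2} have higher cohomogeneity. They arise from Kerr-de Sitter black holes, and carry no NUT parameters.

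L\"u, Pope and V\'azquez-Poritz \cite{lpv} introduced a NUT parameter, in a family of metrics in $D=2n+5$ that depend on two coordinates and are fibred over a $2n$-dimensional Einstein-K\"ahler base. They presented two non-singular examples in $D=7$, found by a computer search, and conjectured that their construction gives infinitely many. Chen, L\"u and Pope then obtained local metrics with two base factors \cite{clp1}, and local metrics of cohomogeneity $m$ in $D=2m+1$ with a full set of NUT parameters \cite{clp2}. They left open the question of when the latter extend onto smooth manifolds. The transverse metrics in all these families belong to the local classification of K\"ahler metrics with a Hamiltonian 2-form, obtained earlier by Apostolov, Calderbank and Gauduchon \cite{acg}.

The global problem is hard for an arithmetic reason. Each coordinate runs between two roots of a metric function. If the roots are all rational one obtains a compact orbifold. However, a prime that divides the difference between roots belonging to two different coordinates will usually produce an orbifold singularity. In the generic situation, where $D\ge7$ and two or more coordinates range over disjoint intervals, the two examples of \cite{lpv} are the only non-singular ones that we know of in the literature.

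We shall show that these singularities can be removed by an arbitrarily small change of the parameters. With the definitions given in section 2, our result is the following.

\begin{quote}
{\it Let $\ell\ge2$, and let $B$ be a product of $k\ge0$ compact Einstein-K\"ahler manifolds of positive Ricci curvature, with total complex dimension $n$. Suppose that $D=2(n+\ell)+1\ge7$. Then the admissible configurations for which the Einstein-Sasaki metric (\ref{es}) extends onto a smooth, compact and simply-connected $D$-manifold are dense in the set of all admissible configurations. Every non-empty open set of admissible configurations gives infinitely many non-isometric such manifolds.}
\end{quote}

The case $\ell=2$, $k=1$ proves the conjecture of \cite{lpv}, in all dimensions and for every base. The case $k=0$ shows that the general metrics of \cite{clp2} have infinitely many non-singular compact members in each odd dimension $D\ge7$.

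The proof treats one prime at a time, and removes the singularities by a M\"obius transformation of the roots. The use of projective transformations of the separable coordinates is familiar from the work of Apostolov and Calderbank \cite{ac}. The arithmetic strategy is modelled on the fibration method for rational points, in the form given by Harpaz and Wittenberg \cite{hw}, and it rests on a theorem of Matthiesen \cite{mat} that we state in section 4.4.

Section 2 recalls the local metrics. In section 3 we derive the regularity conditions, and solve them by elementary means for an infinite sequence of metrics in $D=7$. Section 4 contains the proof of the general result and a discussion of the topology. We conclude in section 5.

\section{Local construction}

The metrics of this section are known \cite{acg,lpv,clp1,clp2}. We write them in terms of the roots of the metric functions, since these are the natural parameters for the global analysis.

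\subsection{Einstein-K\"ahler metrics in $D=2m$}

Let $B=B_1\times\cdots\times B_k$, which is a point if $k=0$. The factor $B_\alpha$ has complex dimension $n_\alpha\ge1$, and its metric $ds_\alpha^2$ is scaled so that the K\"ahler form $J_\alpha$ equals the Ricci form. It is simply connected. Its Fano index $I_\alpha$ is the largest integer dividing $c_1(B_\alpha)$. We put
\be
n=\sum_\alpha n_\alpha\,,\qquad m=n+\ell\,,\qquad N=2\ell+k\,.
\ee
A {\it configuration} is a list of $N$ numbers
\be
\cc=(a_1,b_1,\dots,a_\ell,b_\ell;\,\eta_1,\dots,\eta_k)\,.
\ee
We call all of these {\it marked points}, and we call the $a_j$ and $b_j$ {\it endpoints}. The configuration is {\it admissible} if it is real, if $a_1<b_1<a_2<\cdots<b_\ell$, and if the $\eta_\alpha$ are distinct and lie outside the intervals $[a_j,b_j]$. The admissible configurations form an open subset of $\R^N$.

Let $W(t)=\prod_\alpha(t-\eta_\alpha)^{n_\alpha}$. The $\ell$ linear conditions
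\be
\int_{a_j}^{b_j}W(t)\,q(t)\,dt=0\,,\qquad 1\le j\le\ell\,,\label{qdef}
\ee
have a non-zero solution $q$ among the polynomials of degree at most $\ell$. For admissible $\cc$, any such real solution changes sign in each interval. It therefore has degree $\ell$, has one simple zero in each $(a_j,b_j)$, and is unique up to scale. We take it to be monic, and define
\be
F(t)=\int_0^tWq\,,\qquad \mu_j=F(a_j)=F(b_j)\,,\qquad
X_j=\frac{2\,(\mu_j-F(x_j))}{W(x_j)}\,,
\ee
where the coordinate $x_j$ ranges over $[a_j,b_j]$. The $\mu_j$ are the mass and NUT parameters. We also define
\be
\Pi(t)=\prod_j(t-x_j)\,,\qquad \Pi_j(t)=\frac{\Pi(t)}{t-x_j}\,,\qquad U_j=\Pi_j(x_j)\,.
\ee

Introduce $\ell+1$ angles $\psi_0,\dots,\psi_\ell$ and 1-forms $\theta_i=d\psi_i+A_i$, and write $\theta(f)=\sum f_i\theta_i$ for a polynomial $f=\sum_{i\le\ell}f_it^i$. The local potentials $A_i$ on $B$ are chosen so that, when $f$ has constant coefficients,
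\be
d\theta(f)=\sum_\alpha\frac{f(\eta_\alpha)}{q(\eta_\alpha)}\,J_\alpha\,.\label{curv}
\ee
The $2m$-dimensional metric is
\be
d\bar s^2=\sum_\alpha\frac{\Pi(\eta_\alpha)}{q(\eta_\alpha)}\,ds_\alpha^2
+\sum_j\Big[\frac{U_j}{X_j}\,dx_j^2+\frac{X_j}{U_j}\,\theta(\Pi_j)^2\Big]\,.\label{ek}
\ee
Since $\Pi$ and $q$ each have one zero in every interval, $\Pi(\eta_\alpha)/q(\eta_\alpha)>0$. On the $j$th interval $q(x_j)/U_j$ passes once from negative to positive values, and hence $X_j/U_j>0$ in the interior. Thus (\ref{ek}) is positive definite there.

It is shown in \cite{acg} that (\ref{ek}) is K\"ahler for arbitrary functions $X_j(x_j)$, with K\"ahler form $\bar J=d\theta(\Pi)$, with $d^cx_j=-(X_j/U_j)\,\theta(\Pi_j)$, and with Ricci form
\be
\bar\rho=\sum_\alpha J_\alpha-\tfrac12\,dd^c\sum_j\log|W(x_j)X_j|\,.
\ee
For our $X_j$, Lagrange interpolation gives
\be
\tfrac12\,d^c\sum_j\log|W(x_j)X_j|=\sum_j\frac{q(x_j)}{U_j}\,\theta(\Pi_j)=\theta(q)-\theta(\Pi)\,.
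\ee
By (\ref{curv}) we have $d\theta(q)=\sum J_\alpha$. Hence $\bar\rho=\bar J$, and the metric is Einstein.

\subsection{Einstein-Sasaki metrics in $D=2m+1$}

The canonical circle fibration over (\ref{ek}) is the Einstein-Sasaki metric
\be
ds^2=\frac{\theta(\Pi)^2}{(m+1)^2}+\frac{d\bar s^2}{2(m+1)}\,,\label{es}
\ee
with $R_{ab}=2m\,g_{ab}$ and Reeb vector $(m+1)\,\partial/\partial\psi_\ell$. An affine transformation of $t$ is only a change of coordinates, which leaves $N-2$ parameters.

For $\ell=2$, $k=1$ and $\eta_1=0$, each $X_j$ is a common cubic plus $2\mu_j/x_j^n$, and we recover the metrics of \cite{lpv}. For $k=0$, the $X_j$ are polynomials of degree $m+1$ that differ in their constant terms, and we recover the Einstein-Sasaki metrics of \cite{clp2}.

Outside an algebraic hypersurface of configurations, the $\mu_j$ differ from each other and from all the $F(\eta_\alpha)$. Indeed, when the intervals shrink to points $\rho_j$ these differences tend to integrals of $W\prod(t-\rho_j)$ between two of its zeros, and such an integral is non-zero when the two zeros are adjacent. A dense set of configurations therefore contains a dense subset on which all the NUT parameters are turned on.

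\section{Global Analysis}

\subsection{Regularity conditions}

For each marked point $r$ define, in the basis $\partial/\partial\psi_i$, the vectors
\be
e_r=(1,r,\dots,r^\ell)\,,\qquad v_r=\frac{e_r}{q(r)}\,.\label{vr}
\ee
Thus $\theta(f)$ takes the value $f(r)/q(r)$ on $v_r$, and we may regard $v_r$ as a linear functional on polynomials. Any $\ell+1$ of the $v_r$ are linearly independent. Let $\Lambda$ be the group generated by the $N$ vectors
\be
v_{a_j}\,,\qquad v_{b_j}\,,\qquad I_\alpha v_{\eta_\alpha}\,.\label{gens}
\ee
If $\cc$ is rational then $\Lambda$ is a lattice in $\Q^{\ell+1}$. By a {\it corner} we mean a choice $(r_1,\dots,r_\ell)$ of one endpoint from each interval. We call a rational admissible configuration {\it regular} if
\be
v_{r_1},\dots,v_{r_\ell}\ \hbox{ extend to a basis of $\Lambda$, for every corner.}\label{reg}
\ee
This is the counterpart here of the good-cone condition of toric geometry \cite{lerman}, and of the conditions on greatest common divisors in \cite{clpp1,lpv}. We now show that it gives a smooth manifold.

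Let $T=\R^{\ell+1}/2\pi\Lambda$, and let $S_\alpha\to B_\alpha$ be the circle bundle with Chern class $c_1(B_\alpha)/I_\alpha$. The vectors $I_\alpha v_{\eta_\alpha}$ define a homomorphism $U(1)^k\to T$. This associates to $\prod S_\alpha$ a principal $T$-bundle ${\cal P}\to B$, on which $\theta$ is a connection with curvature (\ref{curv}). Let $\cM$ be the compact space obtained from ${\cal P}\times\prod[a_j,b_j]$ by collapsing, over each face $x_j=r$, the circle generated by $v_r$.

Fix a corner, and remove the faces opposite to it. By (\ref{reg}), over a patch of $B$ there are $2\pi$-periodic coordinates $\phi_0,\dots,\phi_\ell$ on $T$ with $v_{r_j}=\partial/\partial\phi_j$ for $j\ge1$. We use $\phi_0$ and
\be
z_j=|x_j-r_j|^{1/2}e^{{\rm i}\phi_j}
\ee
as fibre coordinates on $\cM$. Then $x_j$ and $(x_j-r_j)\,d\phi_j$ are smooth. Since $\Pi(r_i)$ contains the factor $r_i-x_i$, the form $\theta(\Pi)$ is smooth. For the same reason, the terms in $\theta(\Pi_j)$ that involve $d\phi_i$ with $i\ne j$ are smooth. From $X_j'(r_j)=-2q(r_j)$ we obtain
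\be
\frac{X_j}{U_j}=\lambda_j|z_j|^2\,,\qquad \theta(\Pi_j)=\pm\frac2{\lambda_j}\,d\phi_j+\beta_j\,,
\ee
where $\lambda_j$ is a smooth positive function and $\beta_j$ is a smooth 1-form. The $j$th bracket in (\ref{ek}) is therefore
\be
\frac4{\lambda_j}\,|dz_j|^2\pm4|z_j|^2d\phi_j\,\beta_j+\lambda_j|z_j|^2\beta_j^2\,,
\ee
which is smooth, and whose last two terms vanish at $z_j=0$. At a point where some of the $z_j$ vanish, $\Pi$ and the $\Pi_i$ with $z_i\ne0$ form a basis of the polynomials annihilated by the collapsing vectors. The metric is thus non-degenerate on the remaining torus directions too.

It follows that (\ref{es}) is a smooth metric on the manifold $\cM$, and it is Einstein-Sasaki everywhere by continuity. The Reeb vector is rational, so the structure is quasi-regular. The group $\pi_1(\cM)$ is a quotient of $\pi_1({\cal P})=\Lambda/\langle I_\alpha v_{\eta_\alpha}\rangle$ in which the collapsing circles are trivial. Hence $\cM$ is simply connected.

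To distinguish the spaces we use the volume,
\be
{\rm Vol}(\cM)=C\,|\Lambda|\int\prod_{i<j}|x_i-x_j|\,
\prod_\alpha\Big(\frac{\Pi(\eta_\alpha)}{q(\eta_\alpha)}\Big)^{n_\alpha}d^\ell x\,,\label{vol}
\ee
where $|\Lambda|$ is the covolume of $\Lambda$, and $C$ depends only on $\ell$ and $B$. When $D\ge7$ we have $N\ge\ell+3$. Choose four marked points $r_1,\dots,r_4$, and let $\Delta_{ij}$ be the determinant of the generators (\ref{gens}) belonging to $r_i$, $r_j$ and $\ell-1$ fixed further marked points. Each $\Delta_{ij}$ is an integer multiple of $|\Lambda|$, and by Vandermonde's formula
\be
\frac{\Delta_{13}\Delta_{24}}{\Delta_{14}\Delta_{23}}
=\frac{(r_1-r_3)(r_2-r_4)}{(r_1-r_4)(r_2-r_3)}\,.\label{cross}
\ee
If the $v_r$ are bounded and $|\Lambda|$ is bounded away from zero, this cross-ratio can take only finitely many values. Consequently $|\Lambda|\to0$ along any sequence for which the $v_r$ are bounded and the cross-ratios are all different.

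\subsection{Regularity at a prime}

Let $\Z_p$ denote the $p$-adic integers, $\ord$ the $p$-adic valuation, and $\Lambda_p$ the $\Z_p$-span of the generators (\ref{gens}). We say that the vectors are {\it $p$-regular} if, for every corner, $v_{r_1},\dots,v_{r_\ell}$ are linearly independent in $\Lambda_p/p\Lambda_p$. Condition (\ref{reg}) is equivalent to $p$-regularity for all primes $p$.

The property is unchanged by an invertible linear transformation of all the vectors, and in particular by a rescaling of $q$. It is also stable. If each generator is changed by an element of $p\Lambda_p$, then neither $\Lambda_p$ nor the residues of the generators change.

Suppose that the marked points and the coefficients of a suitably rescaled $q$ lie in $\Z_p$, and that $q$ is non-zero at every marked point. Then either of the following conditions implies $p$-regularity.
\begin{itemize}
\item[(A)] The endpoints are distinct modulo $p$, and $p$ divides $q(r)$ for at most one marked point $r$.
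\item[(B)] Two endpoints $r,r'$ have $\ord(r-r')=1$, and no other pair of endpoints is congruent modulo $p$. The reduction of $q$ modulo $p$ has a simple zero at $r$, and $q$ is a unit at all marked points other than $r$ and $r'$.
\end{itemize}

To prove this, choose a marked point $r_0$ at which $\ord q$ is largest, taking an endpoint if all the values are units. Put $E=\Z_p^{\ell+1}$ and $E'=E+\Z_pv_{r_0}$. It suffices to show that $\Lambda_p\subset E'$, and that $v_{r_0}$ together with the vectors of any $\ell$ other endpoints is a basis of $E'$. Every corner is contained in such a set, and independence in $E'/pE'$ implies independence in $\Lambda_p/p\Lambda_p$.

In case (A), every $v_r$ with $r\ne r_0$ is a unit multiple of $e_r$, and $r_0$ is not congruent to any other endpoint. The Vandermonde determinants in question are therefore units, and both claims follow.

In case (B), $q(r)$ and $q(r')$ are divisible by $p$, and their difference has valuation 1. We may label them so that $r_0=r$ and $\ord q(r')=1$. Then
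\be
v_{r'}=\frac{q(r)}{q(r')}\,v_r+\frac{r'-r}{q(r')}\,\delta\,,\qquad
\delta=\frac{e_{r'}-e_r}{r'-r}\in E\,.
\ee
The first coefficient lies in $\Z_p$ and the second is a unit. Thus $v_{r'}\in E'$, and in the presence of $v_r$ we may replace $v_{r'}$ by $\delta$. This removes the only non-unit factor $r'-r$ from the Vandermonde determinant, and the claims follow as before.

\subsection{An infinite sequence of examples in $D=7$}

We apply these criteria to the seven-dimensional metrics of \cite{lpv}, for which $\ell=2$, $B=\CP^1$ and $I_1=2$. Take
\be
(a_1,b_1,a_2,b_2)=(-7,-1,1,7)\,,
\ee
and let $\eta=\eta_1$ be any positive integer with
\be
\eta\equiv72\pmod{2^3\cdot3\cdot7\cdot11\cdot13\cdot19\cdot37\cdot83\cdot109\cdot523}\,.\label{family}
\ee
The solution of (\ref{qdef}), rescaled to have integer coefficients, is
\be
\tilde q(t)=(\eta^2-19)\,t^2+6\eta\,t+19\,(25-\eta^2)\,.
\ee
Its values are $\tilde q(\pm7)=6f_\pm$, $\tilde q(\pm1)=-6g_\pm$ and $\tilde q(\eta)=h$, where
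\be
f_\pm=5\eta^2\pm7\eta-76\,,\qquad g_\pm=3\eta^2\mp\eta-76\,,\qquad
h=\eta^4-32\eta^2+475\,.\label{five}
\ee

For $p=2$ and $p=3$, the numbers $f_\pm/4$, $g_\pm/4$ and $h$ are units, because 24 divides $\eta$. After a common rescaling, the generators are unit multiples of $e_{\pm1}$, $e_{\pm7}$ and $48e_\eta$. Any three of the first four have determinant $\pm96$ or $\pm7\cdot96$. A determinant involving $48e_\eta$ is a multiple of 96, since the endpoints are all odd. By Cramer's rule any three endpoint vectors form a basis of $\Lambda_p$, and we have $p$-regularity.

For $p=7$ the endpoints $\pm7$ are congruent, with difference 14. Since $\eta\equiv2$, we have $\tilde q\equiv-t(t-5)$, and (B) applies.

For all other primes the endpoints are distinct modulo $p$. Then (A) applies unless $p$ divides two of the five numbers (\ref{five}). We have
\begin{gather}
f_+-f_-=14\eta\,,\qquad g_--g_+=2\eta\,,\qquad
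f_\pm-g_\pm=2\eta(\eta\pm4)\,,\qquad f_\pm-g_\mp=2\eta(\eta\pm3)\,,\nonumber\\
25h-f_+f_-=3\,(3\eta^2+2033)\,,\qquad 9h-g_+g_-=169\eta^2-1501\,.
\end{gather}
A common prime factor thus requires one of the following congruences modulo $p$:
\be
\begin{array}{ll}
\eta\equiv0\,,&\hbox{giving }\ f_\pm\equiv g_\pm\equiv-2^2\cdot19\,,\\
\eta\equiv\mp4\,,&\hbox{giving }\ f_\pm\equiv-2^3\cdot3\,,\\
\eta\equiv\mp3\,,&\hbox{giving }\ f_\pm\equiv-2^2\cdot13\,,\\
3\eta^2\equiv-2033\,,&\hbox{giving }\ 9h\equiv2^2\cdot19\cdot109\cdot523\,,\\
169\eta^2\equiv1501\,,\quad&\hbox{giving }\ 169^2h\equiv2^2\cdot3\cdot11\cdot19\cdot37\cdot83\,.
\end{array}
\ee
In each line $p$ must divide the number on the right, and so $\eta\equiv72$ modulo $p$ by (\ref{family}). But $72\not\equiv0$ modulo 19, and $72\not\equiv\pm3$ modulo 13. Also $3\cdot72^2+2033=17585$ is prime to $19\cdot109\cdot523$, and $169\cdot72^2-1501=874595$ is prime to $11\cdot19\cdot37\cdot83$. Hence no common factor occurs.

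Every $\eta$ in (\ref{family}) therefore gives a smooth, compact and simply-connected Einstein-Sasaki 7-manifold. In the notation of \cite{lpv}, and up to the scaling symmetry used there, the roots are
\be
(y_1,y_2,x_1,x_2)=(\eta-7,\ \eta-1,\ \eta+1,\ \eta+7)\,,
\ee
and the first example is $(65,71,73,79)$. As $\eta\to\infty$ the monic polynomial $q$ tends to $t^2-19$, and the $v_r$ and the integral in (\ref{vol}) remain bounded. The cross-ratio of $\eta$ with three endpoints is different for each $\eta$. The volumes thus tend to zero, and infinitely many of the spaces are non-isometric. This already proves the conjecture of \cite{lpv} in $D=7$.

\section{Generalisation to Arbitrary Dimension and Cohomogeneity}

We now take any $\ell\ge2$ and any base with $m\ge3$, and prove that the regular configurations are dense. The prime 7 in the example shows what is needed: whenever endpoints of two different intervals collide modulo $p$, we should arrange for $q$ to vanish at the collision. We introduce a parameter $s$ that moves the zeros of $q$ while the marked points are held fixed.

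\subsection{M\"obius transformations of the roots}

For a polynomial $f$ of degree at most $m$, define
\be
L_j(f)=\frac{[(a_j-s)(b_j-s)]^{m+1}}{b_j-a_j}\int_{a_j}^{b_j}\frac{f(t)\,dt}{(t-s)^{m+2}}\,.\label{Lj}
\ee
The substitution $(t-s)^{-1}=(1-z)(a_j-s)^{-1}+z\,(b_j-s)^{-1}$ turns this into
\be
L_j(f)=\int_0^1(\xi+\xi')^m\,f\Big(\frac{\xi a_j+\xi'b_j}{\xi+\xi'}\Big)\,dz\,,\qquad
\xi=(1-z)(b_j-s)\,,\quad \xi'=z\,(a_j-s)\,.
\ee
Thus $L_j(f)$ is a polynomial in $a_j$, $b_j$ and $s$. It is symmetric in $a_j$ and $b_j$, and has degree at most $m$ in $s$. We regard it as a binary form of degree $m$ in $s\in\CP^1$. At $s=\infty$ it is, up to sign, the mean value of $f$ on the interval. When $s$ is one of two distinct endpoints $a_j,b_j$, it is a non-zero multiple of $f(s)$.

For any complex configuration we set
\be
Q(t;\cc,s)=\det\begin{pmatrix}
L_1(W)&L_1(tW)&\cdots&L_1(t^\ell W)\\
\vdots&\vdots&&\vdots\\
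L_\ell(W)&L_\ell(tW)&\cdots&L_\ell(t^\ell W)\\
1&t&\cdots&t^\ell\end{pmatrix}.
\ee
This is a polynomial in all its arguments, with rational coefficients. It satisfies $L_j(WQ)=0$ for every $j$.

Let $\cc^s$ be the image of $\cc$ under the map $t\mapsto st/(s-t)$, so that $\cc^s\to\cc$ as $s\to\infty$. Up to an affine transformation this map is $\tilde t=1/(t-s)$. Under the linear isomorphism $f\mapsto\tilde t^{\,\ell}f(s+1/\tilde t)$ of polynomials of degree at most $\ell$, the conditions $L_j(Wq)=0$ become the conditions (\ref{qdef}) for the transformed configuration. The ratios $f(r)/q(r)$ are unchanged. Therefore, when $\cc^s$ is admissible, its vectors (\ref{vr}) are linearly equivalent to
\be
\frac{e_r}{Q(r;\cc,s)}\,,\qquad r\hbox{ a marked point of }\cc\,.\label{vs}
\ee
For rational $\cc$ and $s\in\Q_p\cup\{\infty\}$, we say that $(\cc,s)$ is $p$-regular if all the $Q(r;\cc,s)$ are non-zero and the vectors (\ref{vs}) are $p$-regular. By the stability noted in section 3.2, this is a $p$-adically open condition on $s$.

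\subsection{The zeros of $Q$}

We need three properties of $Q$ over the complex numbers.

\medskip\noindent
(I) {\it Suppose that $a_j\ne b_j$ for all $j$, and that at most one pair of endpoints coincide. Then for each marked point $r$, the form $Q(r;\cc,s)$ does not vanish identically in $s$.}
\medskip

Use the basis $(t-s)^{\ell-i}$ in place of $t^i$ in the determinant. By (\ref{Lj}), $Q(r;\cc,s)$ is then a non-zero rational function of $s$ times the Wronskian of
\be
G_0(s)=\frac1{(r-s)^{n+2}}\,,\qquad
G_j(s)=\int_{a_j}^{b_j}\frac{W(t)\,dt}{(t-s)^{n+2}}\,,\quad 1\le j\le\ell\,.
\ee
Since $W$ has degree $n$,
\be
\int_a^\infty\frac{W(t)\,dt}{(t-s)^{n+2}}
=\sum_{i=0}^n\frac{(n-i)!}{(n+1)!}\,\frac{W^{(i)}(a)}{(a-s)^{n+1-i}}\,,
\ee
and the term $i=n$ is never zero. Hence for $j\ge1$ the function $G_j$ has poles exactly at $a_j$ and $b_j$, of order at most $n+1$. Each of $G_1,\dots,G_\ell$ has a pole that it shares with none of the others, while $G_0$ has a pole of order $n+2$. The $\ell+1$ functions are linearly independent, so their Wronskian is not identically zero.

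\medskip\noindent
(II) {\it There is a proper algebraic subset $\Gamma\subset\C^N$ with the following property. If $\cc\notin\Gamma$ is admissible and $s\in\CP^1$, then no non-zero polynomial $q$ of degree at most $\ell$ with all $L_j(Wq)=0$ vanishes at two marked points.}
\medskip

Suppose first that $s$ is a marked point. The conditions are then real, so we may take $q$ real. It has an interior zero in every interval not containing $s$, and it vanishes at $s$ if $s$ is an endpoint. This accounts for all its zeros, and at most one of them is marked.

Next, let $\Gamma_0$ be the set of complex configurations with distinct marked points for which some non-zero solution of (\ref{qdef}) vanishes at two marked points. We bound its dimension by counting pairs $(\cc,q)$. There are $k$ parameters $\eta_\alpha$, and $\ell$ parameters in $q$ up to scale. Given these, $F$ is non-constant, and each pair $(a_j,b_j)$ lies on the curve $F(a)=F(b)$, on which either coordinate determines the other up to finitely many choices. This makes $N$ parameters in all.

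A condition $q(\eta_\alpha)=0$ removes one parameter from $q$. The vanishing of $q$ at an endpoint confines the corresponding pair $(a_j,b_j)$ to a finite set. Two such conditions therefore remove two parameters, except perhaps when they are $q(a_j)=q(b_j)=0$. In that case $q$ must in addition have two distinct zeros between which $Wq$ integrates to zero. This fails for general $q$, because the integral is a non-zero polynomial in the zeros of $q$, and so again two parameters are lost. Hence $\dim\Gamma_0\le N-2$.

We take $\Gamma$ to be the Zariski closure of the set of $\cc$ such that $\cc^s\in\Gamma_0$ for some unmarked $s$. (For $s=0$ we use $t\mapsto1/t$, and $\cc^\infty=\cc$.) It has dimension at most $N-1$, which proves (II).

\medskip\noindent
(III) {\it Let $r$ and $r'$ be endpoints of different intervals, and let $H\subset\C^N$ be the hyperplane $r=r'$. There is a dense Zariski-open subset $H^\circ\subset H$ on which no other marked points coincide, and such that for each $\cc\in H^\circ$ there is an $s\in\CP^1$ for which $Q(t;\cc,s)$ has a simple zero at $t=r$ and is non-zero at the remaining marked points.}
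\medskip

This is where we use $m\ge3$. By symmetry we may take $r=a_1=a_2$. We first construct one configuration with the stated properties, for $s=\infty$. Fix distinct numbers $\eta_1,\dots,\eta_k,\rho_3,\dots,\rho_\ell$, and put
\be
P(t)=W(t)\prod_{j\ge3}(t-\rho_j)\,,\qquad
\gamma(t)=\int_0^tP(z)\,(1,z,z^2)\,dz\in\C^3\,.
\ee
The curve $\gamma$ lies in no plane. A general point on it comes from only one value of $t$, since the tangent direction determines $t$. The trisecant lemma \cite[Ch.~III, \S1]{acgh} states that a general chord of an irreducible non-planar complex space curve meets the curve in no third point. Thus for general $(r,b_1)$,
\be
\gamma(b_1)-\gamma(r)\ \hbox{ and }\ \gamma(b)-\gamma(r)\
\hbox{ are linearly independent for all }b\ne r,b_1\,.\label{tri}
\ee

Now define
\be
\Phi(t)=\int_r^tP(z)(z-r)(z-\rho)\,dz\,,
\ee
and determine $\rho$ from $\Phi(b_1)=0$. For $b_1$ near $r$ we have $\rho=r+\frac23(b_1-r)+\cdots$, so the pair $(r,\rho)$ is also general. The value $\Phi(\rho)$ is a non-zero polynomial in $(r,\rho)$, with leading term $-\frac16P(r)(\rho-r)^3$ as $\rho\to r$. So is $\Phi(\zeta)$ for each zero $\zeta$ of $P$, since $\partial_r^2\partial_\rho\Phi(\zeta)=-P(r)$. We may therefore assume that $r$, $\rho$ and the zeros of $P$ are different from one another, and that $\Phi$ is non-zero at all its critical points other than $r$.

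As $\Phi$ has degree $m+1$, it then has a double zero at $r$ and $m-1\ge2$ simple zeros. One of these is $b_1$, and we take $b_2$ to be another. For the moment, put $a_j=b_j=\rho_j$ for $j\ge3$. At $s=\infty$ the conditions $L_j(Wq)=0$ with $j\ge3$ say that $q$ is $\prod_{j\ge3}(t-\rho_j)$ times a polynomial of degree at most 2. On such $q$ the first two conditions are independent, by (\ref{tri}). Hence all $\ell$ conditions are independent, and $Q$ is a non-zero multiple of
\be
q=(t-r)(t-\rho)\prod_{j\ge3}(t-\rho_j)\,.
\ee
Each $\rho_j$ is a non-degenerate critical point of $\Phi$. We can therefore move $a_j$ and $b_j$ to distinct nearby points, different from $\rho_j$, with $\Phi(a_j)=\Phi(b_j)$. The conditions remain independent, and have the same solution $q$. This is the configuration $\cc$ that we wanted.

Finally, consider an irreducible component through $(\cc,\infty)$ of the hypersurface $Q(r;\cc,s)=0$ in $H\times\CP^1$. By (I) its equation must involve $s$, and so it projects onto $H$. The remaining requirements in (III) define a Zariski-open subset of this component, which we have just shown to be non-empty. Its projection contains a dense open subset of $H$, and (III) follows.

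\subsection{Short intervals}

The criteria (A) and (B) cannot be used at small primes, where many endpoints must be congruent. For these we use a limit in which the transverse space becomes $B\times(\CP^1)^\ell$.

Let $\cc_0$ be a rational configuration with $a_j=b_j=\rho_j$, where $\rho_1<\cdots<\rho_\ell$ and the $\rho_j$ and $\eta_\alpha$ are all distinct. Let $\cc_1$ be rational and admissible, and consider $\cc_0+\tau\cc_1$. The coefficients of its monic polynomial $q$ are rational functions of $\tau$. They are regular at $\tau=0$, where $q$ becomes $q_0=\prod(t-\rho_j)$.

The trapezium rule applied to (\ref{qdef}) gives $q(a_j)+q(b_j)=O(\tau^2)$, and therefore
\be
q(b_j)=\tfrac12(b_j-a_j)\,q_0'(\rho_j)+O(\tau^2)\,,\qquad
q(a_j)=-\tfrac12(b_j-a_j)\,q_0'(\rho_j)+O(\tau^2)\,.
\ee
Here $b_j-a_j$ is a non-zero multiple of $\tau$. Take $q$ and the $\ell$ polynomials $\frac12(b_j-a_j)\prod_{i\ne j}(t-\rho_i)$ as a basis, and let $\epsilon_0,\epsilon_1,\dots,\epsilon_\ell$ be the dual basis. The components of the $v_r$ in this basis are rational functions of $\tau$ over $\Q$, and
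\be
v_{b_j}=\epsilon_0+\epsilon_j+O(\tau)\,,\qquad
v_{a_j}=\epsilon_0-\epsilon_j+O(\tau)\,,\qquad
v_{\eta_\alpha}=\epsilon_0+O(\tau)\,.\label{limit}
\ee

The limiting vectors satisfy (\ref{reg}), since any corner is completed to a basis of their lattice by $\gcd(2,I_1,\dots,I_k)\,\epsilon_0$. That lattice contains $2\Z^{\ell+1}$. By stability, the vectors (\ref{limit}) are $p$-regular as soon as the error terms lie in $2p\,\Z_p^{\ell+1}$. We conclude that there are positive integers $\nu_p$, equal to 1 for all but finitely many $p$, such that
\be
\hbox{an admissible }\ \cc_0+\tau\cc_1\ \hbox{ is $p$-regular whenever }\ \ord\tau\ge\nu_p\,.\label{short}
\ee
The intervals need only be short $p$-adically. Their real lengths are unrestricted.

\subsection{Choice of parameters}

We shall use the following theorem of Matthiesen \cite[Theorem 1.1]{mat}, which builds on \cite{bm}. We state it for two variables and a single field.

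\begin{quote}
{\it Let $K$ be a number field of degree at least 2, and let $l_i$ be finitely many pairwise non-proportional linear forms in two variables with integer coefficients. Let $S$ be a finite set of primes containing all primes below a bound that depends only on $K$ and the $l_i$. Suppose that ${\bf u}\in\Z^2$ is such that each $l_i({\bf u})$ is non-zero, and is a local integral norm from $K$ at the primes of $S$ and at the real place. Then there is a ${\bf u}'\in\Z^2$, arbitrarily close to $\bf u$ at the primes of $S$ and lying in any given open convex cone containing $\bf u$, such that each $l_i({\bf u}')$ is the norm of an integer of $K$ and is not divisible by $p^2$ for any $p\notin S$.}
\end{quote}

Note that if $p$ divides the norm of an integer of $K$ exactly once, then $K$ has a prime ideal $\mathfrak p$ with residue field $\mathbb F_p$.

Let ${\cal U}$ be a non-empty open set of admissible configurations. We find a regular configuration in ${\cal U}$ in three steps.

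\medskip\noindent{\it Step 1: a line of configurations.}
Fix $\cc_0$ as in section 4.3, and consider
\be
\cc(y)=\cc_1+y\,\cc_0\,.
\ee
The direction $\cc_0$ is transverse to each hyperplane $H$ of (III). For $\cc_1$ outside a proper algebraic subset, the line therefore meets each $H$ in a point of $H^\circ$. We choose a rational $\cc_1\in{\cal U}$ with this property and with $\cc_1\notin\Gamma$. There is an $\varepsilon>0$ such that $\cc(y)\in{\cal U}\setminus\Gamma$ for $0<y<\varepsilon$.

Along the line each $b_j-a_j$ is a non-zero constant. The difference of two endpoints of different intervals is a non-zero constant times $y+\kappa$, with one rational number $\kappa$ for each such pair. These numbers are distinct, by the definition of $H^\circ$. They are positive, because the intervals of $\cc_0$ and $\cc_1$ are in the same order. After dividing $\cc_0$ by a positive integer, we may assume that they are integers.

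For each $\kappa$, choose $s_\kappa$ as in (III) for the rational configuration $\cc(-\kappa)$. By (I), $s_\kappa$ is a zero of a non-zero rational binary form. Let $K$ be a number field of degree at least 2 over which all the $s_\kappa$ are defined, and fix homogeneous coordinates for them that are integers of $K$. We also put
\be
R(y,s)=\prod_rQ(r;\cc(y),s)=\sum_iR_i(y)\,s^i\,,
\ee
where the product is over the marked points of $\cc(y)$. Property (I) applies at every complex point of the line, so the $R_i$ have no common zero. Hence $\sum_i\tilde R_iR_i=1$ for some $\tilde R_i\in\Q[y]$.

Now choose a finite set $S$ of primes that is large enough for Matthiesen's theorem, applied to $K$ and the forms $l_\kappa=u_1+\kappa u_2$. Enlarge it so that the following hold for all $p\notin S$.
\begin{itemize}
\item We have $\nu_p=1$, and $p$ exceeds the degree of $R$ in $s$.
\item The entries of $\cc_0$ and $\cc_1$, and the coefficients of $Q$ and the $\tilde R_i$, lie in $\Z_p$.
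\item The lengths $b_j-a_j$, the constants multiplying the $y+\kappa$, and the differences of the $\kappa$'s are $p$-adic units.
\item The numbers that (III) asserts to be non-zero at $(\cc(-\kappa),s_\kappa)$, namely $\partial_tQ$ at the collision and $Q$ at the other marked points, are units at all primes of $K$ above $p$.
\end{itemize}

\noindent{\it Step 2: a configuration that can be made regular at each prime separately.}
Take ${\bf u}=(1,M)$, where $M>1/\varepsilon$ is an integer divisible by a high power of each $p\in S$. We can arrange that $\ord M\ge\nu_p$, and that each positive number $1+\kappa M$ is the $[K:\Q]$-th power of a unit of $\Z_p$, for all $p\in S$. The hypotheses of Matthiesen's theorem then hold. We apply it with the cone $0<u_1<\varepsilon u_2$, and set
\be
y=u_1'/u_2'\,,\qquad \cc=\cc(y)\in{\cal U}\setminus\Gamma\,.
\ee
We take ${\bf u}'$ close enough to $\bf u$ that $\ord y\le-\nu_p$ for all $p\in S$. We claim that for every prime $p$ there is an $s_p$ such that $(\cc,s_p)$ is $p$-regular. There are three cases.

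Suppose first that $p\in S$, or that $p\notin S$ and $\ord y<0$. The configuration $\cc$ is a positive multiple of $\cc_0+\tau\cc_1$, with $\tau=1/y$ and $\ord\tau\ge\nu_p$. By (\ref{short}) we may take $s_p=\infty$.

Suppose next that $p\notin S$, that $y\in\Z_p$, and that all the $y+\kappa$ are units. The endpoints are then distinct modulo $p$. The relation $\sum\tilde R_iR_i=1$ shows that $R(y,s)$ is a non-zero polynomial in $s$ modulo $p$, and its degree is less than $p$. There is thus an integer $s_p$ at which it is a unit, and (A) applies.

The remaining possibility is that $p\notin S$, that $y\in\Z_p$, and that $p$ divides $y+\kappa$ for some $\kappa$, which is then unique. Since $l_\kappa({\bf u}')=u_2'\,(y+\kappa)$ is not divisible by $p^2$, both it and $y+\kappa$ have valuation exactly 1. So exactly one pair of endpoints is congruent, their difference has valuation 1, and $K$ has a prime ideal $\mathfrak p$ with residue field $\mathbb F_p$. Choose a rational $s_p$ whose homogeneous coordinates are congruent to those of $s_\kappa$ modulo $\mathfrak p$, avoiding the finitely many zeros of $R(y,s)$. As $\cc\equiv\cc(-\kappa)$ modulo $p$, we have
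\be
Q(t;\cc,s_p)\equiv Q(t;\cc(-\kappa),s_\kappa)\pmod{\mathfrak p}\,.
\ee
By (III) and the choice of $S$, criterion (B) applies. This proves the claim.

\medskip\noindent{\it Step 3: one value of $s$ for all primes.}
We now hold $\cc$ fixed. Divide $Q(t;\cc,s)$ by the greatest common divisor of its coefficients, viewed as binary forms in $s$, and call the quotient $\hat Q(t;s)$. We normalise it to have integer coefficients. For every $s\in\CP^1$ it is a non-zero polynomial in $t$, and it satisfies $L_j(W\hat Q)=0$. By (II), no two of the binary forms $\hat Q(r;s)$ have a common zero, so their resultants are non-zero.

Let $S'$ be the finite set of primes that occur in these resultants, in the contents of the forms, in the differences of the endpoints, or in the denominators of $\cc$. Write a rational $s$ in coprime integer homogeneous coordinates. Then a prime $p\notin S'$ divides at most one of the numbers $\hat Q(r;s)$. By (A), $(\cc,s)$ is $p$-regular for all $p\notin S'$ and {\it all} rational $s$ with $R(y,s)\ne0$.

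By weak approximation we can choose $s\in\Q$ as close as we wish to $s_p$ for each $p\in S'$, and at the same time arbitrarily large as a real number. Then $(\cc,s)$ is $p$-regular for every $p$, and $\cc^s\in{\cal U}$. Hence $\cc^s$ is a regular configuration in ${\cal U}$, and density is proved.

\medskip
To obtain infinitely many spaces, choose $\cc_*\in{\cal U}$ for which the cross-ratio (\ref{cross}) is irrational, and a sequence of regular configurations tending to it. After passing to a subsequence, their cross-ratios are all different. By section 3.1, $|\Lambda|\to0$ and the volumes tend to zero. This completes the proof of the result stated in the introduction.

\subsection{Topology}

The generators (\ref{gens}) define a surjection $\Z^N\to\Lambda$. Its kernel determines a subtorus $T^d\subset U(1)^N$, with $d=\ell+k-1$. Regarding $S^3$ as a 2-torus fibred over an interval, we can rewrite the construction of section 3.1 as
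\be
\cM=Y/T^d\,,\qquad Y=(S^3)^\ell\times S_1\times\cdots\times S_k\,,
\ee
where the action is free by (\ref{reg}). Since $Y$ is simply connected, $b_2(\cM)=\ell-1+b_2(B)$.

Consider the cases $(\ell,k)=(3,0)$, and $(\ell,k)=(2,1)$ with $B=\CP^n$. Here $d=2$, and $Y$ is a product of three odd-dimensional spheres. Then $H^2(\cM,\Z)=\Z^2$ is the character group of $T^2$, and each marked point gives a charge $w_r\in H^2(\cM,\Z)$. The spectral sequence of $Y\to\cM\to BT^2$ shows that the kernel of the cup product ${\rm Sym}^2H^2\to H^4$ is spanned by the Euler classes of the 3-spheres. These are the binary quadratic forms $w_{a_j}w_{b_j}$, together with $w_\eta^2$ when $B=\CP^1$.

By the duality between a linear map and its kernel, $|\det(w_r,w_{r'})|$ equals the absolute determinant of the other $\ell+1$ generators, divided by $|\Lambda|$. Along the sequence at the end of section 4.4, it is thus asymptotic to a non-zero constant times $|\Lambda|^{-1}$.

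For $n\ge2$ there are two quadratic forms, and the absolute value of their resultant is a homotopy invariant. The resultant is a product of four of the $\det(w_r,w_{r'})$, and so it is unbounded.

In the two seven-dimensional cases there are three forms, and the absolute value of their $3\times3$ determinant is a homotopy invariant. Being $SL(2)$-invariant and of degree six in the charges, this determinant is a homogeneous cubic in the $\det(w_r,w_{r'})$. Up to sign it is therefore $|\Lambda|^{-3}$ times a rational function of $\cc$ that is continuous on admissible configurations. This function is not identically zero, since in the limit (\ref{limit}) the forms become $w_1^2$, $w_2^2$ and $(w_1+w_2)^2$, which are independent. If we choose $\cc_*$ where it is non-zero, the invariant is again unbounded.

Thus the non-singular spaces realise infinitely many homotopy types in every odd dimension $D\ge7$. In $D=7$ this holds for the families of \cite{lpv} and \cite{clp2} separately.

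\section{Conclusions}

We have shown that smooth compact spaces are dense among the admissible Einstein-Sasaki metrics (\ref{es}) in every odd dimension $D\ge7$, for any number $\ell\ge2$ of separable coordinates and any product of positive compact Einstein-K\"ahler bases. Regularity therefore imposes no algebraic relation among the mass, rotation and NUT parameters. This proves the conjecture of \cite{lpv}, and supplies compact manifolds for the general local metrics of \cite{clp2}. When $B$ is toric, the existence of an Einstein-Sasaki metric on each of these manifolds also follows from \cite{fow}. What is gained here is that the metric is known in closed form. In $D=7$ the spaces give explicit supersymmetric AdS$_4$ backgrounds of M-theory, of infinitely many homotopy types.

We have not classified the non-singular metrics. For a given rational configuration, (\ref{reg}) is a finite computation with integers, but we have given a closed formula for the parameters only in the sequence (\ref{family}). All our spaces are quasi-regular, and we do not know whether admissible configurations in $D\ge7$ can also give irregular ones.

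\end{document}
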